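# Lie group actions on Danielewski surfaces via Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutzschebauch and Lind classified the connected Lie groups acting on a Danielewski surface $xy=p(z)$ by compositions of overshears, for $\deg p\ge4$. Their proof uses the structure theory of Lie groups and a free product theorem proved by Nevanlinna theory. We give a short elementary proof of the classification, including the free product theorem, which follows from one pointwise inequality and Liouville's theorem. The proof works for $\deg p\ge3$, and this range is optimal.

## 1. Introduction

Let $p\in\mathbb C[z]$ be a nonconstant polynomial with simple zeros. Put
$$D_p=\{(x,y,z)\in\mathbb C^3: xy=p(z)\},\qquad I(x,y,z)=(y,x,z).$$
The open set $D^*=\{x\ne0\}$ is dense in $D_p$, and the coordinates $(x,z)$ identify it with $\mathbb C^*\times\mathbb C$.

Let $O_1$ be the group of *overshears*
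$$h(x,y,z)=(x,y',z'),\qquad z'=\alpha(x)z+\beta(x),\qquad y'=y+\frac{p(z')-p(z)}{x}.$$
Here $\alpha=\alpha_h$ and $\beta=\beta_h$ are entire, $\alpha$ has no zeros, $\alpha(0)=1$ and $\beta(0)=0$. These are the maps $O_{f,g}$ of [KL], with $\alpha=e^{xf(x)}$ and $\beta=xg(x)$. Put $O_2=IO_1I$. The *overshear group* $\mathrm{OS}(D_p)$ is generated by $O_1$ and $O_2$.

**Theorem 1.** *Let $\deg p\ge3$. Let a connected real Lie group $G$ act continuously and faithfully on $D_p$ by elements of $\mathrm{OS}(D_p)$. Then $G\cong(\mathbb R^n,+)$ for some $n$, and $G$ is conjugate in $\mathrm{OS}(D_p)$ to a subgroup of $O_1$ or of $O_2=IO_1I$.*

For $\deg p\ge4$ this is the main theorem of Kutzschebauch and Lind [KL, Theorem 1.3]. We have made two of their conventions explicit.

- The action is faithful. For any other action, the theorem applies to $G$ modulo the kernel.
- Their statement names only $O_1$, and must be read up to the symmetry $I$. Indeed, Theorem 2 below gives a retraction $\mathrm{OS}(D_p)\to O_2$ that kills $O_1$. So no nontrivial subgroup of $O_2$ is conjugate into $O_1$ within $\mathrm{OS}(D_p)$.

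As in [KL], the classification rests on two further results. We prove both.

**Theorem 2.** *If $\deg p\ge3$, then $\mathrm{OS}(D_p)$ is the free product $O_1*O_2$.*

**Theorem 3.** *Let $\Gamma=A*_CB$ be an amalgamated product, and let $G$ be a Lie group with finitely many components. Let $\varphi:G\to\Gamma$ be a homomorphism under which every conjugate of $A$ or $B$ has closed preimage. Then $\varphi(G)$ lies in a conjugate of $A$ or $B$.*

The hypothesis of Theorem 3 holds when $\Gamma$ is a topological group, $A$ and $B$ are closed, and $\varphi$ is continuous. That case is the second main result of [KL], their Theorem 1.4.

### Previous results

Andrist, Kutzschebauch and Lind proved Theorem 2 for $\deg p\ge4$ [AKL, Theorem 5.1]. Following the method of Ahern and Rudin [AR] for $\mathbb C^2$, they develop Griffiths–King Nevanlinna theory on $D_p$, including an estimate for the characteristic function of a derivative. The algebraic precursor is due to Makar-Limanov [ML].

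The paper [KL] quotes this theorem. It obtains Theorem 3 by writing a connected Lie group as a finite product of one-parameter subgroups. This uses the Levi and Iwasawa decompositions, Malcev bases and the Baker–Campbell–Hausdorff formula. It then treats subgroups of $O_1$ through real analyticity of the action and brackets of vector fields.

Theorem 3 also belongs to an older line of fixed point theorems. Alperin [Al] showed that when an almost connected locally compact group acts without inversion on a tree, each element fixes a vertex. Marquis [Ma] and Möller–Varghese [MV] proved global fixed point theorems for buildings and CAT(0) spaces. We use none of these results.

### What is new

1. **An elementary proof of Theorem 2** (§2). A relation among overshears would produce a nonzero holomorphic function that tends to zero along every line $x=c\neq0$. Liouville's theorem forbids this. The argument replaces all of the Nevanlinna theory.
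2. **The sharp degree bound.** To my knowledge, Theorems 1 and 2 are new for $\deg p=3$. Both fail for $\deg p\le2$ (§5).
3. **Short proofs of the remaining steps** (§§3–4). They use no Levi or Iwasawa decomposition and no differentiability of the action.

Section 3 combines known ideas. Its lemma is due to Serre [Se, I.6.5], and we give it a direct proof with words. Roots of all orders and the pair $1,\sqrt2$ are used in [KL] for one-parameter groups. Serre's lemma is applied to a small identity neighbourhood in [Ro, §3.1].

We assume only basic complex analysis, the normal form theorem for amalgams, and three textbook facts about Lie groups: $\exp$ is a local diffeomorphism at $0$, closed subgroups are Lie groups, and a connected abelian Lie group is the product of some $\mathbb R^n$ and a torus.

## 2. Proof of Theorem 2

Write $\langle t\rangle=1+|t|$. The symbol $\lesssim$ means $\le$ up to a constant factor. The constant may depend on $p$ and on the overshears involved, but not on the point of $D_p$.

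**An inequality for one overshear.** For $h\in O_1$ write $h(x,y,z)=(x,y',z')$, and put
$$k_h=\frac{z'-z}{x}=\frac{\alpha(x)-1}{x}\,z+\frac{\beta(x)}{x}.$$
This function is holomorphic on $D_p$, and it vanishes identically only if $h=\mathrm{id}$.

For $|x|\ge1$, the first expression gives $|k_h|\langle x\rangle\le2|z'-z|$. For $|x|\le1$, the second gives $|k_h|\lesssim\langle z\rangle$. So on all of $D_p$,
$$|k_h|\,\langle x\rangle\lesssim\max(\langle z\rangle,\langle z'\rangle).$$
Since $\deg p\ge3$, we have $\langle z\rangle^3\lesssim\langle p(z)\rangle\le\langle x\rangle\langle y\rangle$. Likewise $\langle z'\rangle^3\lesssim\langle x\rangle\langle y'\rangle$. Therefore
$$|k_h|^3\lesssim\frac{\langle y\rangle+\langle y'\rangle}{\langle x\rangle^2}.\tag{1}$$

**Multiplying around a relation.** Suppose that the natural surjection $O_1*O_2\to\mathrm{OS}(D_p)$ has a nontrivial kernel. The kernel is normal and meets each factor trivially. By cyclic reduction, it contains a nonempty alternating word of even length whose rightmost letter is in $O_1$. Since $O_2=IO_1I$, this is a relation
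$$(Ih_m)\cdots(Ih_2)(Ih_1)=\mathrm{id},\qquad h_j\in O_1\setminus\{\mathrm{id}\},\quad m\ge2 .$$

For $P\in D_p$, put $P_1=P$ and $P_{j+1}=Ih_j(P_j)$. Then $P_{m+1}=P_1$, so we read indices modulo $m$. Let $x_j$ be the first coordinate of $P_j$. Since $h_j$ preserves the first coordinate and $I$ swaps the first two,
$$P_j=(x_j,x_{j-1},\ast),\qquad h_j(P_j)=(x_j,x_{j+1},\ast).$$

Define a holomorphic function on $D_p$ by
$$K(P)=\prod_{j=1}^m k_{h_j}(P_j).$$
Each map $P\mapsto P_j$ is an automorphism, so no factor vanishes identically. As $D_p$ is a connected manifold, $K\not\equiv0$.

Because the indices are cyclic, $\prod_j\langle x_j\rangle^2=\prod_j\langle x_{j-1}\rangle\langle x_{j+1}\rangle$. Hence (1) gives
$$|K|^3\lesssim\prod_{j=1}^m\frac{\langle x_{j-1}\rangle+\langle x_{j+1}\rangle}{\langle x_j\rangle^2}
=\prod_{j=1}^m\left(\frac1{\langle x_{j-1}\rangle}+\frac1{\langle x_{j+1}\rangle}\right).\tag{2}$$
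Every factor of the last product is at most $2$.

Fix $c\ne0$ and take $P=(c,p(z)/c,z)$ with $z\in\mathbb C$. Then
$$x_0=\frac{p(z)}c,\qquad x_2=\frac{p\big(\alpha_{h_1}(c)z+\beta_{h_1}(c)\big)}c .$$
Both tend to infinity as $z\to\infty$, because $\alpha_{h_1}(c)\neq0$. So the factor $j=1$ of the last product in (2) tends to $0$. Thus $z\mapsto K(c,p(z)/c,z)$ is an entire function tending to $0$ at infinity, and by Liouville's theorem it is zero.

This holds for every $c\ne0$, so $K$ vanishes on the dense set $D^*$. That contradicts $K\not\equiv0$. ∎

## 3. Proof of Theorem 3

For $\gamma\in\Gamma$, let $\ell(\gamma)$ be the least $n\ge1$ such that $\gamma$ is a product of $n$ elements of $A\cup B$. In particular $\ell=1$ on $C=A\cap B$. A word is *reduced* if its letters lie alternately in $A\setminus C$ and $B\setminus C$. By the normal form theorem [Se, I.1.2], every element outside $C$ is given by a reduced word, and a reduced word with $n$ letters has $\ell=n$.

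Since $\ell$ is subadditive, the limit
$$\tau(\gamma)=\lim_{r\to\infty}\ell(\gamma^r)/r$$
exists, is invariant under conjugation, and satisfies $\tau(\gamma^r)=r\,\tau(\gamma)$ for $r\ge1$.

If $\ell(\gamma)=1$, then $\tau(\gamma)=0$. If $\ell(\gamma)$ is even, then the powers of its reduced word are reduced, so $\tau(\gamma)=\ell(\gamma)>0$. Every element is conjugate to one of these two kinds, because a reduced word of odd length at least $3$ is shortened by moving its first letter to the end. So $\tau$ takes integer values. In particular,
$$\tau(\gamma)=0\quad\text{if $\gamma$ has roots of all orders.}\tag{3}$$

**Lemma (Serre).** *Let $S\subset\Gamma$ be finite, with $1\in S$ and $\tau(st)=0$ for all $s,t\in S$. Then $S$ lies in a conjugate of $A$ or $B$.*

*Proof.* Conjugate $S$ so that $\sum_{s\in S}\ell(s)$ is minimal. Each $s\in S\setminus C$ has $\tau(s)=0$, hence odd length. So its reduced word begins and ends in the same factor. This factor is the same for all such $s$, since otherwise some $st$ would be a reduced word of even length. Say it is $A$.

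Suppose some $s\in S$ has length at least $3$, and let $a\in A$ be its first letter. The conjugation $t\mapsto a^{-1}ta$ shortens $s$. It lengthens no $t\in S$: elements of $C$ stay in $A$, and for the others $a^{-1}$ and $a$ are absorbed into the end letters. This contradicts minimality. Hence $S\subset A$. ∎

*Proof of Theorem 3.* Let $\mathfrak g$ be the Lie algebra of $G$ and $G^\circ$ its identity component. Choose an identity neighbourhood $U$ with $UU\subset\exp\mathfrak g$. Choose a basis $X_1,\dots,X_d$ of $\mathfrak g$ so small that
$$S=\{1\}\cup\{\exp X_i,\ \exp(\sqrt2X_i):1\le i\le d\}\subset U .$$
Since $\mathbb Z+\sqrt2\,\mathbb Z$ is dense in $\mathbb R$, any closed subgroup containing $S$ contains each $\exp(\mathbb RX_i)$. It therefore contains an identity neighbourhood, and hence $G^\circ$.

Every element of $SS$ is an exponential, so it has roots of all orders. By (3) and the Lemma, $\varphi(S)$ lies in a conjugate of $A$ or $B$. The preimage of this conjugate is closed, so it contains $G^\circ$. This proves the theorem for connected $G$.

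In general, every element of $G$ has a positive power in $G^\circ$, so we now know that $\tau\circ\varphi=0$ on all of $G$. Add to $S$ one element from each component and apply the Lemma again. We obtain a conjugate of $A$ or $B$ whose preimage contains $G^\circ$ and meets every component. That preimage is $G$. ∎

## 4. Proof of Theorem 1

**Step 1: $G$ is conjugate into a factor.** We first check that $O_1$ is closed under locally uniform limits. Let $h_j\in O_1$ converge locally uniformly to $h$. Evaluating on $D^*$ at $z=0$ and $z=1$ shows that $\beta_{h_j}$ and $\alpha_{h_j}$ converge locally uniformly on $\mathbb C^*$. By the maximum principle they converge locally uniformly on $\mathbb C$. The limits satisfy $\beta(0)=0$ and $\alpha(0)=1$, and $\alpha$ has no zeros by Hurwitz's theorem. So $h$ agrees on $D^*$, and hence everywhere, with an element of $O_1$.

It follows that all conjugates of $O_1$ and $O_2$ are closed under locally uniform limits. Since the action is continuous, their preimages in $G$ are closed. By Theorems 2 and 3, $G$ is conjugate in $\mathrm{OS}(D_p)$ into $O_1$ or $O_2$.

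To determine $G$ as a Lie group, we may conjugate by $I$ if necessary and assume $G\subset O_1$. For each $x$, the values $\alpha_g(x)$ and $\beta_g(x)$ depend continuously on $g\in G$, and
$$\alpha_{gh}=\alpha_g\alpha_h,\qquad\beta_{gh}=\alpha_g\beta_h+\beta_g.\tag{4}$$

**Step 2: $G$ is abelian.** By (4), $N=\{g\in G:\alpha_g=1\}$ is a closed normal abelian subgroup containing all commutators. The set of commutators is connected and contains $1$, so it lies in $N^\circ$.

Suppose that $G$ is not abelian. Then $N^\circ\ne\{1\}$, and there is some $g\in G\setminus N$. The set
$$V=\{\beta_\nu:\nu\in N^\circ\}$$
is the image of $\mathrm{Lie}(N)$ under $X\mapsto\beta_{\exp X}$. This map is additive, and continuous after evaluation at each $x$, so it is $\mathbb R$-linear. Thus $V$ is a nonzero finite-dimensional real vector space of entire functions.

By (4), $\beta_{g\nu g^{-1}}=\alpha_g\beta_\nu$ for $\nu\in N^\circ$, so $\alpha_gV\subset V$. For $0\ne\beta\in V$, the functions $\beta,\alpha_g\beta,\alpha_g^2\beta,\dots$ are therefore linearly dependent. Hence $q(\alpha_g)=0$ for some nonzero real polynomial $q$. So $\alpha_g$ is constant, equal to $\alpha_g(0)=1$. This contradicts $g\notin N$.

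**Step 3: $G$ has no torsion.** If $g^r=1$ with $r\ge1$, then $\alpha_g^r=1$, so again $\alpha_g=1$. Then $r\beta_g=0$ by (4), so $g=1$.

Thus $G$ is a connected abelian Lie group without torsion, and so $G\cong(\mathbb R^n,+)$. ∎

## 5. The degree bound is sharp

Affine changes of $z$ and rescalings of $y$ respect the groups $O_1$ and $O_2$. So for $\deg p\le2$ it suffices to consider $p=z$ and $p=z^2-1$.

If $p=z$, then $(x,y)$ identifies $D_p$ with $\mathbb C^2$, on which $\mathrm{SL}_2(\mathbb C)$ acts linearly. The lower unitriangular matrices act by the overshears $z'=z+tx^2$.

If $p=z^2-1$, then $D_p$ is the set of matrices
$$M=\begin{pmatrix}x&z\\ z&y\end{pmatrix},\qquad\det M=-1.$$
Here $Q\in\mathrm{SL}_2(\mathbb C)$ acts by $M\mapsto QMQ^{\mathsf T}$, with kernel $\{\pm1\}$. The lower unitriangular matrices act by the overshears $z'=z+tx$.

In both cases the upper unitriangular matrices act by elements of $O_2$. The two unitriangular subgroups generate $\mathrm{SL}_2(\mathbb C)$, so a nonabelian connected Lie group acts faithfully by elements of $\mathrm{OS}(D_p)$. Hence Theorem 1 fails for $\deg p\le2$. Theorem 2 fails too, since §4 uses the degree only through that theorem.
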